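\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sE}{\mathsf E}

\title[Permutation binomials $X^r(X^{d(q-1)}+a)$]
{A complete classification of permutation binomials of the form
$X^r(X^{d(q-1)}+a)$ in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fix $d\geq1$ and $e\geq2$. For every prime power $q$ of sufficiently
large characteristic, we find all pairs $(r,a)$ such that
$X^r(X^{d(q-1)}+a)$ permutes $\F_{q^e}$. No restriction is placed on $r$.
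One may assume that $d$ divides $(q^e-1)/(q-1)$, and the cases $d\leq2$
are known. For $d\geq3$ we show that there are no permutation binomials
when $e\geq4$, and that $a$ has norm one when $e=2$. When $e=3$ they
exist only for $d=3$ and form, up to inversion, two explicit families.
In one of them $a$ has norm $8$. The proof turns Hermite's power sums
into an identity in characteristic zero and solves it by Lucas' theorem
at auxiliary primes.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $q$ is a power of a prime $p$, and $\ell_k:=(q^k-1)/(q-1)$.
We ask when
\[
 f_{r,d,a}(X):=X^r\bigl(X^{d(q-1)}+a\bigr),\qquad
 r,d\geq1,\quad a\in\F_{q^e}^\times,
\]
induces a bijection of $\F_{q^e}$. A power substitution replaces $d$ by
$\gcd(d,\ell_e)$ \cite[Lemma~6.1]{TF26}, so we always assume that
$d\mid\ell_e$. The case $d=1$ was settled by Fan \cite{Fan26} and by Ni,
Pang, Yu and Yuan \cite{NPYY26}, confirming a conjecture of Masuda, Rubio
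and Santiago \cite{MRS22}. Tang and Fan \cite{TF26} settled $d=2$.

For $d\geq3$, the classification results that we have found in the
literature concern $e=2$. Zieve \cite{Zie13} treated $a^{q+1}=1$. For the
other coefficients, Hou \cite{Hou18} excluded $r=1$ when $q$ is large.
Hou and Pallozzi Lavorante \cite{HP23} excluded many further pairs
$(r,d)$ when $q$ is large in terms of both $r$ and $d$. We treat all $d$
and $e$, with $r$ arbitrary, outside a finite set of characteristics that
depends on $d$ and $e$.

\subsection{Main results}
Put
\[
 D:=d(q-1),\qquad \ell:=\ell_e/d,\qquad s:=(-a)^\ell,\qquad \nu:=s^d .
\]
Thus $\nu$ is the norm of $-a$ to $\F_q$. The first theorem carries the
nonexistence result \cite[Theorem~1.1]{TF26} from $d=2$ to all larger $d$.

\begin{theorem}\label{thm:higher}
Let $d\geq3$, $e\geq3$ and $(d,e)\neq(3,3)$. If $p$ is sufficiently large
in terms of $d$ and $e$, then no binomial $f_{r,d,a}$ permutes $\F_{q^e}$.
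\end{theorem}

The excluded pair is a true exception.

\begin{theorem}\label{thm:cubic}
Let $d=e=3$, so that $q\equiv1\pmod3$ and $\ell=(q^2+q+1)/3$. If $p$ is
sufficiently large, then $f_{r,3,a}$ permutes $\F_{q^3}$ if and only if
$\gcd(r,q-1)=1$ and one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $s^2+s+1=0$ and $r+3q\equiv\sigma(r-3)\pmod\ell$ for some power
 $\sigma$ of $p$ with $\sigma\equiv1\pmod3$;
\item $s^2-2s+4=0$ and $r\equiv1-q\pmod\ell$;
\item $4s^2-2s+1=0$ and $r\equiv2(1-q)\pmod\ell$.
\end{enumerate}
The conditions are sufficient for every $p\geq5$.
\end{theorem}

The exponents in (i) are those of the quadratic binomials of
\cite{BCL08,ZKW09}, read modulo $\ell$. Inversion exchanges (ii) and
(iii), and we have not found this family in the literature. For example,
$X^{13}(X^{18}+1)$ permutes $\F_{343}$.

\begin{theorem}\label{thm:all}
For all $d\geq1$ and $e\geq2$ there is a constant $p_0(d,e)$ with the
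following property. If $p>p_0(d,e)$ and $d\mid\ell_e$, then $f_{r,d,a}$
permutes $\F_{q^e}$ if and only if $\gcd(r,q-1)=1$, $s\neq1$, and one of
the following holds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $d=1$ and $r\ell_k\equiv1\pmod{\ell_e}$ for some $1\leq k<e$ prime
 to $e$;
\item $d=e=2$ and the conditions of \cite[Theorem~1.2]{TF26} hold;
\item $d\geq3$, $e=2$, $a^{q+1}=1$ and $\gcd(r-d,q+1)=1$;
\item $d=e=3$ and one of the conditions of Theorem~\ref{thm:cubic} holds.
\end{enumerate}
\end{theorem}

The constant is independent of $r$ and of the degree of $\F_q$ over
$\F_p$. It has to depend on $d$, because $X(X^{q^2-1}+a)$ permutes
$\F_{q^4}$ for suitable $a$. The theorem also becomes false if one asks
only that $q$ be large. For $q=2^k$ with $k\equiv5\pmod6$, the binomials
$X^3+wX^{q^2+2q}$ of \cite{BCL08} permute $\F_{q^3}$, and they reduce to
$d=7$. We do not classify the small characteristics. Our proof gives no
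value for $p_0(d,e)$, and we do not know whether its dependence on $e$ is
necessary.

\subsection{Ideas of the proofs}
Suppose that permutations exist with $p\to\infty$. For each factorization
$e=Eg$ with $E\geq2$, certain power sums pass in the limit to an identity
among $g$-th powers of binomial coefficients over $\C$. We may reduce
this identity modulo any large auxiliary prime and choose exponents with
as many digits as we like. Sparse exponents and Lucas' theorem are used
in \cite{TF26} in the characteristic $p$ itself, where $q$ limits the
number of digits.

The extra freedom first shows that the parameters describing $r$ are
rational. The sum then splits into products of weights along a walk, and
inserting loops into the walk separates these products. For $g=1$ this
leaves $\nu=1$ or the coefficients in Theorem~\ref{thm:cubic}(ii),(iii).
For $g\geq2$ it shows that $d$ is prime to $\ell_E$. The lifted power sums
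of \cite{NPYY26} then leave only $d=e=3$ when $e\geq3$. In that case the
exponent is found from a Singer difference set if $\nu=1$, and digit by
digit otherwise.

\subsection{Organization}
Section~\ref{sec:prelim} collects the basic criteria.
Section~\ref{sec:model} derives the limiting identity, and
Section~\ref{sec:solve} solves it. Section~\ref{sec:short} treats the
lifted power sums and Section~\ref{sec:cubic} the case $d=e=3$. The three
theorems are proved in Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

Write $Q=q^e$ and $f=f_{r,d,a}$. We denote by $\mu_n$ the group of $n$-th
roots of unity, by $\omega$ a primitive cube root of unity, by $\{x\}$ the
fractional part of $x$, and by $[x]_P$ the least nonnegative residue of
$x$ modulo $P$.

\begin{lemma}\label{lem:basic}
The binomial $f$ permutes $\F_Q$ if and only if $\gcd(r,D)=1$, $s\neq1$,
and $f$ induces a permutation of $\F_Q^\times/\mu_D$. This property
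depends on $a$ only through $s$, and it is preserved by the
\emph{inversion} $(r,a)\mapsto(-r-D\bmod(Q-1),\,a^{-1})$. If it holds and
$q$ is odd, then $(s-1)^D=1$.
\end{lemma}
\begin{proof}
For the first two statements see \cite[Section~2]{TF26}. For the last,
multiply the values of the permutation $y\mapsto y^r(y+a)^D$ of
$\mu_\ell$. Here $r$ is odd, $\prod y=\pm1$ and $\prod(y+a)=\pm(s-1)$.
\end{proof}

The next lemma is the lifted Hermite criterion of
\cite[Section~3]{NPYY26}. Let $\hat a$ be the Teichm\"uller lift of $a$ to
the Witt vectors of $\F_Q$.

\begin{lemma}\label{lem:hermite}
If $f$ permutes $\F_Q$, $D\mid Y$ and $0<Y<Q-1$, then
\[
 \sum_{\substack{0\leq X\leq Y\\ X\equiv-rY/D\ (\mathrm{mod}\ \ell)}}
 \binom YX\hat a^{-X}\equiv0\pmod{pY}.
\]
\end{lemma}
\begin{proof}
If $x\equiv y\pmod p$, then $x^Y\equiv y^Y\pmod{pY}$. So the sum of
$x^{rY}(x^D+\hat a)^Y$ over the Teichm\"uller units is congruent to
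$\sum y^Y=0$. Now expand.
\end{proof}

Besides Lucas' theorem we use Kummer's: $v_p\binom YX$ is the number of
$t\geq1$ with $[X]_{p^t}>[Y]_{p^t}$.

A \emph{family} is an infinite sequence of permutation binomials
$f_{r,d,a}$ with $d$ and $e$ fixed and $p\to\infty$. We fix a nonprincipal
ultrafilter on its indices. Statements about a family are meant for almost
all indices, and limits, $O(\cdot)$ and $o(\cdot)$ are taken along the
ultrafilter. So every real sequence has a limit in $[-\infty,\infty]$, and
a bounded sequence of integers is constant. The ultraproduct of the fields
$\overline{\F}_p$ is isomorphic to $\C$, and we identify the two. Thus $s$
defines a complex number, and so does any sequence of integers read modulo
$p$. The latter number lies in $\Z$ exactly when the sequence is congruent
modulo $p$ to a constant.

\section{A limiting identity in characteristic zero}\label{sec:model}

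\subsection{Models}
We set $\binom mk=0$ unless $0\leq k\leq m$.

\begin{lemma}\label{lem:finite}
Let $q$ be odd and let $f$ permute $\F_Q$. Write $e=Eg$ with $E\geq2$, put
$d'=\gcd(d,\ell_E)$, and let $K\equiv r\ell_{E-1}\pmod{\ell_E/d'}$. Let
$M$ be a positive multiple of $d$ with $dM<q$; if $g=1$, then $M<q$
suffices. Then in $\F_Q$
\begin{equation}\label{eq:finite}
 \sum_{x\in\frac1{d'}\Z}s^{-dx}
 \left[(-1)^k\binom{M-1}k\binom{J+M-1}{M-1}\right]^g=0,
\end{equation}
where
\[
 J=x\ell_E-\frac{KM}d,\qquad
 k=\bigl\lfloor(x-\vartheta M)(1+\eta)\bigr\rfloor,\qquad
 \vartheta=\frac K{d\ell_E},\qquad \eta=\frac{\ell_{E-1}}{q^{E-1}}.
\]
\end{lemma}
\begin{proof}
Put $N=M(q^{E-1}-1)$ and $U=(Q-1)/(q^E-1)$, and take $Y=NU$ in
Lemma~\ref{lem:hermite}. If $\binom YX\not\equiv0\pmod p$, then all
base-$q^E$ digits of $X$ are at most $N$. Hence the cyclic shift
$X'=[q^EX]_{Q-1}$ is at most $Y$. Multiplying $DX+rY\equiv0\pmod{Q-1}$ by
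$\ell_E$ gives $d(X'-X)\equiv0\pmod{Q-1}$. If $g>1$, then $dY<Q-1$, so
$X'=X$. In all cases, then, $X=JU$ and $\binom YX\equiv\binom NJ^g$. The
congruence on $X$ becomes $dJ+rM\ell_{E-1}\equiv0\pmod{\ell_E}$, whose
solutions are the stated $J$. Moreover $(-a)^{-X}$ is a constant times
$s^{-dx}$. Finally,
\[
 (1-T)^N=(1-T^{q^{E-1}})^{M-1}(1-T)^{q^{E-1}-M}\quad\text{in }\F_p[T]
\]
shows that $(-1)^J\binom NJ$ is the bracket in \eqref{eq:finite}, with
$k=\lfloor J/q^{E-1}\rfloor$.
\end{proof}

Let $g\geq1$ and $d\geq2$. A \emph{model of type} $(g,d)$ consists of
$s\in\C^\times$, $\kappa\in\C$, $\theta\in\mathbb R$ and an upward closed
set $\Omega\subseteq\Q$ such that
\begin{equation}\label{eq:model}
 \sum_{x\in\frac1d\Z}s^{-dx}
 \left[(-1)^k\binom{M-1}k\binom{x-\kappa M+M-1}{M-1}\right]^g=0
\end{equation}
for all positive multiples $M$ of some integer $M_0$. Here
$k=\lfloor x-\theta M\rfloor$, except that $k=j-1$ when $j=x-\theta M$ is
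an integer with $j/M\notin\Omega$. For a model we put
\[
 \nu:=s^d,\qquad \xi:=1+\theta-\kappa .
\]
We always take $M_0$ divisible by $2d$ and by the denominators of those of
$\theta,\kappa$ that are rational.

\begin{lemma}\label{lem:limit}
Consider a family and a factorization $e=Eg$ with
$d'=\gcd(d,\ell_E)\geq2$. Choose $K$ so that $\vartheta$ is bounded. Then
$s^{d/d'}$, $\kappa=K/d\bmod p$, $\theta=\lim\vartheta$ and a suitable
$\Omega$ form a model of type $(g,d')$. Its identity holds for every
positive multiple $M$ of $d$.
\end{lemma}
\begin{proof}
Fix $M$ in \eqref{eq:finite}. We have $J\equiv x-\kappa M\pmod p$ and
$\eta\to0$. If $j=x-\theta M$ is an integer, then $k=j$ when
$(j/M)\eta\geq(\vartheta-\theta)(1+\eta)$, and $k=j-1$ otherwise. This
inequality defines $\Omega$.
\end{proof}

For fixed $\theta$, $\Omega$ and $M_0$, the equations \eqref{eq:model} are
polynomial over $\Q$ in $s^{\pm1}$ and $\kappa$. The hypotheses and
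conclusions on $(s,\kappa)$ in Section~\ref{sec:solve} are constructible
over $\Q$. By the Nullstellensatz it is enough to prove those results for
algebraic $s$ and $\kappa$. We assume this until the end of
Section~\ref{sec:solve}.

\subsection{Rationality of the parameters}
Put
\[
 A(m,y):=\sum_k\nu^{-k}\left[(-1)^k\binom mk\binom{y+k}m\right]^g,\qquad
 F(y):=A(1,y)=y^g+\nu^{-1}(-1-y)^g .
\]
Let $\pi$ be a large prime. Congruences below are modulo a prime ideal
above $\pi$, and subscripts denote base-$\pi$ digits.

\begin{lemma}\label{lem:lucas}
Let $y\in\Z_\pi$. In each term of $A(m,y)$ that is nonzero modulo $\pi$,
we have $k_j\leq m_j$ for all $j$, and the addition $y+k$ has no carry.
Term by term,
\[
 A(m,y)\equiv\prod_jA(m_j,y_j)^{\pi^j}.
\]
For $0\leq y<\pi$ we have $A(0,y)=1$ and
\[
 A(\pi-1,y)\equiv\nu^{y-(\pi-1)},\qquad
 A(\pi-2,y)\equiv\nu^{y-(\pi-2)}F(-1-y).
\]
\end{lemma}
\begin{proof}
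Lucas' theorem gives $k_j\leq m_j$. At the first carry, the digit of $y+k$
would be less than $k_j$, and $\binom{y+k}m$ would vanish. The product
formula follows. For $m=\pi-1$ or $\pi-2$, only the terms with
$m\leq y+k\leq\pi-1$ survive, and $(-1)^k\binom mk$ is $1$ or $k+1$,
respectively.
\end{proof}

\begin{lemma}\label{lem:rational}
If $g\geq2$ or $\nu\neq1$, then $\theta$ and $\kappa$ are rational.
\end{lemma}
\begin{proof}
Suppose not. The polynomial $F$ is nonconstant; let $\varrho$ be a root of
largest real part. Take a large prime $\pi\equiv1\pmod{M_0}$ that splits
completely in $\Q(s,\kappa,\varrho)$, and embed this field in $\Q_\pi$.
Put
\[
 y=\lceil\theta M\rceil+(1-\kappa)M-1 .
\]
For $0\leq j<d$, the terms of \eqref{eq:model} with $x\equiv-j/d\pmod1$
sum to a unit times $A(M-1,y-j/d+c)$, where $c\in\{0,1\}$. The one
exception is $j=0$ with $\theta$ rational. In that case they are, up to a
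unit, the terms of $A(M-1,y)$ with $k/M\in\Omega$ together with the terms
of $\nu^{-1}A(M-1,y+1)$ with $(k+1)/M\notin\Omega$.

\emph{Prescribing digits.} Consider integers $M$ such that $M_0-1$ digits
of $M-1$ equal $1$ and the others are $0$ or $\pi-1$. Then $M_0\mid M$.
Mark the positions of the digits $1$. If $\theta$ is rational, require the
leading digit to be $\pi-1$ and mark its position too. We claim that $M$
can be chosen so that $y$ has any prescribed digit at each marked
position, and the digit $0$ just below it.

A sequence of digits that is not eventually periodic has at least $n$
words of length $n$ that occur infinitely often, for every $n$
\cite{MH38}. Hence $\{(\pi-1)\theta\pi^i\}$ has infinitely many limit
points if $\theta$ is irrational. So does $[(\pi-1)\xi]_{\pi^i}/\pi^i$ if
$\theta$ is rational and $\kappa$ is not. Such a sequence has limit points
of arbitrarily large order in $\mathbb R/\Z$. Therefore the sums over
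finite subsets of any of its tails are dense in $\mathbb R/\Z$.

If $\theta$ is irrational, put the digits $1$ at positive even positions
below some $T$. Digits $\pi-1$ above $T$ can move $\theta M/\pi^T$ into any
given interval modulo $1$, and so they can prescribe $y$ modulo $\pi^T$.
If $\theta$ is rational, then $y=\xi M-1$, and we work upwards. Place the
next marked position $t$ far above the digits already chosen. Digits
$\pi-1$ at a suitable set of bounded distances below $t$ move
$[y]_{\pi^{t+1}}/\pi^{t+1}$ into any given interval of length $\pi^{-2}$.
Higher digits of $M$ do not change this residue. This proves the claim.

\emph{Isolating one class.} Label the digits $1$ by integers
$j\in[1,d-1]$, using every label. Prescribe the digit $\varrho+j/d\bmod\pi$
at each position with label $j$. Every digit of $-j/d$ equals
$j(\pi-1)/d$, so $y-j/d+c$ has the digit $\varrho\bmod\pi$ there. By
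Lemma~\ref{lem:lucas} the classes $j\neq0$ contribute zero. On the other
hand, $A(M-1,y)$ and $A(M-1,y+1)$ are units, since $F(\varrho+j/d)\neq0$.
This is a contradiction if $\theta$ is irrational.

If $\theta$ is rational, prescribe at the leading position the digit $0$
when $1/2\in\Omega$, and $\pi-1$ otherwise. Then all nonzero terms have
$k/M>1/2$, respectively $(k+1)/M<1/2$. So exactly one of the two sums
occurs, in full, and the same contradiction results.
\end{proof}

\subsection{Walks}
Now let $\theta,\kappa\in\Q$. Choose an $(M_0/d)$-th root of $s$; this
defines $\nu^x$ for $x\in\frac1{M_0}\Z$, with $\nu^{1/d}=s$. Substituting
$x=\theta M+k+u$ with $u\in\frac1d\Z\cap[0,1]$ turns \eqref{eq:model} into
\begin{equation}\label{eq:blocks}
 \sum_{0<u<1}B_u+B_*=0,\qquad B_u:=\nu^{-u}A(M-1,\xi M+u-1).
\end{equation}
Here $B_*$ consists of the terms of $B_0$ with $k/M\in\Omega$ and the terms
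of $B_1$ with $(k+1)/M\notin\Omega$. The substitution $k\mapsto M-1-k$
gives an identity of the same form with $(\xi,s,u)$ replaced by
$(-\xi,s^{-1},1-u)$. We may thus arrange that $\xi\geq0$.

A \emph{walk} is a sequence of steps
$(\varepsilon_t,\Delta_t)\in\{\pm1\}^2$, $1\leq t\leq T$, with
\[
 \varepsilon_1=\Delta_1=\varepsilon_T=1,\qquad
 \textstyle\sum_t\Delta_t\equiv0\pmod{M_0}.
\]
Put $\varepsilon_0=-1$. Step $t$ is a \emph{switch} if
$\varepsilon_t\neq\varepsilon_{t-1}$, and a \emph{repeat} otherwise. We
write these as $\sS^\pm$ and $\sR^\pm$, where the sign is that of
$\Delta_t$. The \emph{position} of $u$ at step $t$ is
$v_t=u+\xi(\Delta_1+\dots+\Delta_{t-1})$. Put $h_1=u$. For $t\geq2$ put
$h_t=\{\Delta_tv_t\}$ if $v_t\notin\Z$. If $v_t\in\Z$, define $h_t$ as
follows.
\begin{itemize}
\item For $\xi>0$, $h_t$ is $0$ at a switch and $1$ at a repeat. For
 $\xi<0$ these values are reversed.
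\item For $\xi=0$, $h_t=u$ if $\varepsilon_t=1$, and $h_t=1-u$ otherwise.
\end{itemize}
A switch has \emph{weight} $\nu^{-h_t}$ and a repeat has weight
$F(\xi-1+h_t)$. In both cases we take the complex conjugate if
$\Delta_t\neq\varepsilon_t$. Let $W_u$ be the product of the weights.

\begin{lemma}\label{lem:walk}
For every walk,
\begin{equation}\label{eq:walk}
 \sum_{0<u<1}W_u+W_*=0,
\end{equation}
where $W_*$ is a sum of some of the terms obtained from $W_0$ and $W_1$ by
expanding each factor $F$ into its two summands. If $\xi\geq0$, there is a
word $\sE$, either empty or $\sS^-\sS^+$, such that one and the same of the
following descriptions holds for all walks ending in $\sR^-\sE$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\xi=0$, $\sE$ is empty, and $W_*=c_0W_0+c_1W_1$ with fixed
 $c_0,c_1\in\{0,1\}$;
\item $\xi>0$, and $W_*=cW_0$ with fixed $c\in\{1,\nu^{-1}\}$;
\item $\xi=1$, and $W_*=W_0-1$;
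\item $\xi\notin\Z$, $\sE$ is empty, and $W_*$ arises from $W_0$ by adding
 $(\nu^{-1}-1)\lfloor\xi\rfloor^g$ to the last weight.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a Galois number field containing $\nu^{1/M_0}$ and $\mu_{M_0}$. By
Chebotarev's theorem it has infinitely many prime ideals whose Frobenius is
complex conjugation. Their residue characteristics satisfy
$\pi\equiv-1\pmod{M_0}$. It suffices to prove \eqref{eq:walk} modulo
infinitely many of them.

Choose powers $1<P_1<\dots<P_T$ of $\pi$ with
$\varepsilon_tP_t\equiv\Delta_t\pmod{M_0}$, and put
\[
 M=\sum_t\varepsilon_tP_t,\qquad S_t=\sum_{i<t}\varepsilon_iP_i,\qquad
 y=\xi M+u-1.
\]
The digits of $M-1$ are $\pi-1$ below $P_1$, and from each switch with
$\varepsilon_t=-1$ up to, but excluding, the next switch. Elsewhere they are
$0$. The only exceptions are the repeats, where $0$ becomes $1$ and $\pi-1$
becomes $\pi-2$.

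For large $\pi$ we have $[y]_{P_t}=\xi S_t+u-1+P_t\varphi_t$ with
$\varphi_t\in\frac1{M_0}\Z\cap[0,1]$ and $P_t\varphi_t\equiv-v_t\pmod1$. If
$v_t\in\Z$, then $\varphi_t=0$ when $\xi S_t+u-1\geq0$, and $\varphi_t=1$
otherwise. Comparing with the definition of $h_t$, we find that
$h_t=1-\varphi_t$ if $\varepsilon_t=1$ and $h_t=\varphi_t$ if
$\varepsilon_t=-1$. The digit of $y$ at $P_t$ is congruent to
$\xi\varepsilon_t-\varphi_t$. By Lemma~\ref{lem:lucas}, each repeat
therefore contributes $F(\xi-1+h_t)^{P_t}$ to $B_u$. The total exponent of
$\nu$ is
\[
 -u+\sum_{\text{switches}}\varepsilon_t\bigl([y]_{P_t}-[M-1]_{P_t}\bigr)
 =\sum_{\text{switches}}\bigl(-P_th_t+(\xi-1)\varepsilon_tS_t\bigr).
\]
Raising to the power $P_t$ is conjugation exactly when
$\Delta_t\neq\varepsilon_t$. Hence $B_u\equiv CW_u$ term by term, where the
unit $C$ is independent of $u$ and equals $1$ if $\xi=1$. There are only
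finitely many possibilities for $W_*$, so \eqref{eq:walk} follows.

If $\xi=0$, the only nonzero terms of $B_0$ and $B_1$ have $k=0$ and
$k=M-1$, respectively. This gives (a). Let $\xi>0$ and $\mu=\inf\Omega$.
Then $W_1=\nu^{-1}W_0$ term by term.

If the walk ends in $\sS^-\sS^+$, the nonzero terms of $B_0$ and $B_1$ have
$k/M=1-\varphi_T+O(1/\pi)=\{-\xi\}+O(1/\pi)$. This gives (b) when
$\mu\neq\{-\xi\}$.

If $\mu=\{-\xi\}=0$, use the same ending. Then $B_*$ is $B_0$, possibly
without its term $\binom{\xi M-1}{M-1}^g$. That term is $1$ if $\xi=1$. If
$\xi\geq2$ it vanishes modulo $\pi$, because at $P_{T-1}$ the digits of
$\xi M-1$ and $M-1$ are $\pi-\xi$ and $\pi-1$. So (b) or (c) holds.

If $\mu=\{-\xi\}>0$, end with $\sR^-$. The last weight is
$\overline{F(\lfloor\xi\rfloor)}$. Its first summand comes from terms with
$k/M=O(1/\pi)$, and its second from terms with $k/M=1+O(1/\pi)$. This
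gives (d).
\end{proof}

A \emph{loop} is a word with an even number of switches and with
$\sum\Delta_t\equiv0\pmod{M_0}$. Insert a loop after the first step and
before the final $\sR^-\sE$. This multiplies each summand of
\eqref{eq:walk}, including each summand of $W_*$ in (a)--(d), by the weight
of the loop at the corresponding position. The constant in (c) is
multiplied by $1$. Loops may be inserted any number of times, so
Vandermonde's determinant gives the following rule.
\begin{quote}
\emph{Separation.} For any collection of loops and places of insertion,
the summands of \eqref{eq:walk} that have the same multipliers add up to
zero.
\end{quote}
Changing the sign $\varepsilon$ in front of a loop only conjugates the
multipliers of the loops used below, so we ignore this sign. We call
$\sS^+\sR^-\sE$ the \emph{short walk}.

\section{Solving the limiting identity}\label{sec:solve}

\subsection{First powers}

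\begin{proposition}\label{prop:first}
In a model of type $(1,d)$ with $d\geq3$ and $\nu\neq1$, we have $d=3$ and
$\theta\in\Q$. Moreover, either $\xi=1/3$ and $s^2-2s+4=0$, or $\xi=-1/3$
and $4s^2-2s+1=0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rational} and symmetry, we may assume that $\xi$ is a
nonnegative rational number, with denominator $m$. Put
\[
 L=\xi-1-\frac1{\nu-1},\qquad\text{so that}\qquad
 F(\xi-1+h)=(1-\nu^{-1})(L+h).
\]
We omit the factor $1-\nu^{-1}$. The walk $(\sS^+)^{M_0+1}\sR^-\sE$ visits
every position modulo $1$ and has a single repeat. So at most one $W_u$
with $0<u<1$ vanishes on it. By separation, each of the others has a
\emph{partner}: another summand with the same multiplier for every loop at
every place.

Write $\{x\}^*=1-\{-x\}\in(0,1]$. For $\xi>0$, the loops $\sS^+\sS^-$,
$\sR^+\sR^-$ and $\sR^+\sS^-\sR^-\sS^+$ at position $v$ have multipliers
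$\alpha(v)$, $\beta(v)$ and $\alpha(v)\alpha(v-\xi)\gamma(v)$, where
\begin{gather*}
 \alpha(v)=\nu^{-\{v\}-\{-v-\xi\}},\qquad
 \beta(v)=(L+\{v\}^*)(\bar L+\{-v-\xi\}^*),\\
 \gamma(v)=\begin{cases}\nu(L+\{v\})(L+1-\{v\}),&v\notin\Z,\\
 (L+1)^2,&v\in\Z.\end{cases}
\end{gather*}

\emph{The case $mu\notin\Z$.} Suppose that such a $W_u$ has a partner. We
first show that $\xi\in\Z$ and that the partner is $W_{1-u}$. For $\xi=0$
this is clear, because the third loop has multiplier
$\nu^{-1}(L+u)(L+1-u)$ for all $u\in[0,1]$.

Let $\xi>0$. The product of $\alpha(u+j\xi)$ over $j\bmod m$ is $\nu^{-m}$
if $mu\notin\Z$. It is $\nu^{1-m}$ if $mu\in\Z$, and the constant in (c)
behaves in the same way. So the partner is some $W_{u'}$ with
$mu'\notin\Z$. Comparing $\gamma$ gives $u+u'+2j\xi\in\Z$ for all $j$.
Hence $u'=1-u$ and $m\leq2$. If $m=2$, then $\alpha(u)$ and $\alpha(1-u)$
are $\nu^{-1/2}$ and $\nu^{-3/2}$ in some order. So $m=1$.

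Now the loop $\sR^+\sR^-$ gives
$(L+u)(\bar L+1-u)=(L+1-u)(\bar L+u)$, so $L$ and $\nu$ are real. The loop
$(\sS^+)^{M_0}$ gives $|\nu|=1$, so $\nu=-1$. The loop $(\sR^+)^{M_0}$ gives
$|L+u|=|L+1-u|$, so $L=-1/2$ and $\xi=0$. Separate the short walk by the
third loop. For $u=i/d$ we get
\[
 (1/2-u)\bigl(s^{-i}-s^{i-d}\bigr)=0\qquad(0<i<d).
\]
Taking $i=1$ gives $s^2=s^d=-1$, so $d\geq6$. Taking $i=2$ then gives
$s^4=-1$, a contradiction.

\emph{Bounding the denominator.} One of $W_{1/d}$ and $W_{1-1/d}$ has a
partner, so $d\mid m$. In particular $\xi>0$ and (c) does not occur. Let
$v$ and $v'$ be the positions of this summand and its partner. They are
incongruent modulo $1$, and each runs through $\frac1m\Z/\Z$. Comparing
$\gamma$ shows that at each of the $m$ places one of $v$, $v'$, $v+v'$ is an
integer. Hence $m\leq2+\gcd(2,m)$, and $d=m\in\{3,4\}$. If $m=4$, then
$v'\equiv v+1/2$. So on $\frac1m\Z$ the functions $\alpha,\beta,\gamma$ are
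constant if $m=3$, and they have period $1/2$ if $m=4$.

If $\xi\equiv-1/m\pmod1$, then $\alpha(0)=\nu^{-1/m}$ and
$\alpha(2/m)=\nu^{-1-1/m}$, which is impossible. So $\xi\equiv1/m$, and
$\alpha$ is constant on $\frac1m\Z$. On the short walk, $W_u$ is thus a
common nonzero multiple of $\nu^{-u}(\bar L+\{-u-\xi\}^*)$.

\emph{The case $m=4$.} We have
$(L+1)^2=\gamma(0)=\gamma(1/2)=\nu(L+1/2)^2$, and this differs from
$\gamma(1/4)$. Separation gives $W_{1/4}+W_{3/4}=0$, that is,
$s^2(\bar L+1/2)=-(\bar L+1)$. Squaring gives $\nu=\bar\nu$, so $L$ is real.
Now $\beta(1/4)=\beta(3/4)$ reads $(L+1/4)(L+1/2)=(L+3/4)(L+1)$. Thus
$L=-5/8$, $\nu=9$ and $\xi=1/2$, contrary to $m=4$.

\emph{The case $m=3$.} The equation $\beta(1/3)=\beta(2/3)$ reads
$2L+\bar L=-5/3$, so $L=-5/9$. Then $\gamma(0)=\gamma(1/3)$ gives $\nu=-8$,
and hence $\xi=1/3$. The short walk gives $c-2/s+4/s^2=0$ with
$c\in\{1,-1/8\}$. So $s\neq-2$, and $s^3=-8$ yields $s^2-2s+4=0$.
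\end{proof}

The roots of $s^2-2s+4$ are the numbers $-2\omega$. For such $s$ we will
often use that
\begin{equation}\label{eq:omega}
 c_0+c_1s^{-1}+c_2s^{-2}=0,\quad c_i\in\Q
 \qquad\Longrightarrow\qquad (c_0,c_1,c_2)=c_0\,(1,-2,4).
\end{equation}

\subsection{Higher powers}

\begin{proposition}\label{prop:higher}
There is no model with $g\geq2$ and $\nu=1$. There is also none with
$g\geq2$, $d=3$ and $s^2-2s+4=0$.
\end{proposition}
\begin{proof}
\emph{The case $\nu=1$.} We may assume that $\xi\geq0$. The polynomial
$(-1)^gF(x-1/2)=(1/2-x)^g+(1/2+x)^g$ is even, positive, and strictly
increasing for $x\geq0$.

Suppose $\xi\in\{0,1\}$. Separate the short walk by $(\sR^+)^{M_0}$, whose
multiplier is $F(\xi-1+u)^{M_0}$ for $0<u<1$. For the summands of $W_*$ the
multiplier is given by the same formula with $u=0$ or $1$. If $\xi=1$, this
isolates the nonzero summand $W_{1/d}$. If $\xi=0$, it gives
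$W_u+W_{1-u}=0$ for $0<u<1$. Then $d$ is odd and $s^2=-1$, contrary to
$s^d=1$.

For all other $\xi$ we have $W_*=W_0$, and the weight of $\sE$ is
independent of $u$. The numbers $\xi-1+\{-u-\xi\}^*$ are $d$ consecutive
elements of $\frac1d\Z$. So the short walk shows that
\[
 \sum_{i=0}^{d-1}s^iF(z+i/d)
 =\Bigl(\sum_{i=0}^{d-1}s^i\mathsf T^i\Bigr)
 \bigl(1+(-1)^g\mathsf T^d\bigr)z^g
\]
has a root in $\frac1d\Z$. Here $\mathsf T$ is the shift $z\mapsto z+1/d$.
Up to a constant, the operator is a product of $2d-1$ factors
$\mathsf T-\zeta$ with $|\zeta|=1$. At most two have $\zeta=1$, so the
polynomial is nonzero.

We now use an observation that goes back to P\'olya; see
\cite[Section~9]{PS00}. If all roots of a nonconstant polynomial $H$ have
real part $c$, then $|H(z+1/d)|=|H(z)|$ only when
$\operatorname{Re}z=c-1/(2d)$. By induction, all roots of our polynomial
have real part $-(2d-1)/(2d)$. This is not in $\frac1d\Z$.

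\emph{The case $d=3$, $s^2-2s+4=0$.} Put
$G(x)=-8\cdot3^gF(x/3)=(-3-x)^g-8x^g$. On the walk $\sS^+\sR^-$, the number
$W_*$ is rational, and $W_{i/3}=s^{-i}F(x_i/3)$ for integers
$x_i\in[3\xi-3,3\xi]$ with $x_i\equiv-i\pmod3$. By \eqref{eq:omega},
\[
 G(x_2)=-2G(x_1),\qquad x_2\in\{x_1-1,\,x_1+2\}.
\]
For even $x$ the value $G(x)$ is odd, and for odd $x$ it is divisible by
$4$. So $x_1$ is odd and $x_2=x_1+2$.

If $g\geq4$, both values have $2$-adic valuation $3$, which is impossible.
If $g=3$, then $G(x)=-9(x+1)(x^2+3)$, and the change of sign forces
$x_1=-2$, which is even. If $g=2$, the equation is $(21x_1-11)(x_1+1)=0$.
Then $x_1=-1$, $x_2=1$, $1/3\leq\xi\leq2/3$ and $x_0=0$. By
\eqref{eq:omega}, $-72W_*=-G(-1)/2=2$. But $-72W_*$ is a subsum of $9$ and
$-9/8$, a contradiction.
\end{proof}

\section{Lifted power sums with few terms}\label{sec:short}

Let $f$ permute $\F_Q$, let $p$ be odd, and fix $k$ with $2\leq k<e$. For a
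multiple $M$ of $d$ put
\[
 Y=\frac{M(q^{e-1}-q^{e-k})}p,\qquad \tau=\frac{dM}p,
\]
so that $Y/\ell=\tau(1+O(1/q))$. The pairs $(X,M)$ with
$X\equiv-rY/D\pmod\ell$ form a lattice $\mathcal P$. For $0<M<p$ and
$0\leq X\leq Y$ put $T(X,M)=Y^{-1}\binom YX$. Lemma~\ref{lem:hermite} says
that $\sum_XT(X,M)\hat a^{-X}\equiv0\pmod p$. We call $X$ \emph{covered} if
\[
 V:=-dX/q^{e-k}\in(0,\tau)+d\Z .
\]

\begin{lemma}\label{lem:cover}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose $p\nmid X$, and let $u$ and $v$ be the base-$p$ digits of
 $X-1$ at $q^{e-k}/p$ and $q^{e-1}/p$. Then
 \[
 (-1)^{X-1}T(X,M)\equiv\frac{(-1)^{u+v}}X\binom{p-M-1}u\binom{M-1}v\pmod p,
 \]
 and this vanishes if and only if $X$ is covered.
\item If $(X_0,M_0)\in\mathcal P$ and $0\leq X_0\leq Y_0<\ell$, with
 $0<M_0<p$, then $X_0$ is covered. Moreover $T(mX_0,mM_0)\equiv0\pmod p$
 whenever $0<mM_0<p$.
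\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $T=X^{-1}\binom{Y-1}{X-1}$. The digits of $Y-1$ at the two
places are $p-M-1$ and $M-1$. The second is the leading digit, and all the
others equal $p-1$. Finally, $u\geq p-M$ is equivalent to being covered.

(2) The sum for $M_0$ has one term, so $T(X_0,M_0)\equiv0\pmod p$. Let
$p^z=q^{e-k}/p$. Kummer's theorem counts two kinds of $t$:
\begin{itemize}
\item those $t\leq z$ with $p^t\nmid X$;
\item those $t>z$ with $p^t<q^{e-1}$ and $0<[-X]_{p^t}<Mp^z$.
\end{itemize}
For $(X_0,M_0)$ the count exceeds $z$. So the second kind occurs, and $X_0$
is covered. Both conditions persist under multiplication by $m$.
\end{proof}

Now consider a family. A \emph{ray} is a choice of
$(X_0,M_0)\in\mathcal P$ with $M_0>0$ and $\tau_0\to0$ such that
$c=\lim X_0/Y_0$ is finite. For $M=mM_0$ the indices are $X=mX_0+i\ell$
with $i\in\Z$; we refer to this index as \emph{line $i$}. It is
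\emph{present} if $0\leq X\leq Y$. Up to errors $o(1)$, this condition and
the value of $V$ are
\[
 0\leq c\tau+i\leq\tau,\qquad V=mV_0-i\ell_k .
\]
For bounded $i\neq0$ we have $p\mid X$ for at most one $m<p$. So
Lemma~\ref{lem:cover} gives the following rule.
\begin{quote}
$(*)$ For all but $O(1)$ values of $m<p/M_0$, the number of present,
uncovered lines $i\neq0$ is different from one.
\end{quote}

\begin{proposition}\label{prop:short}
In a family with $d$ odd and $s^4\neq1$, we have
$\ell_k\equiv0,\pm1\pmod d$ for $2\leq k<e$.
\end{proposition}
\begin{proof}
Suppose not. Then $d\geq5$, and every integer $n\equiv-\ell_k\pmod d$ has
$|n|\geq2$.

\emph{Choice of a ray.} The lattice of points $(X/\ell,Y/\ell)$ has a basis
$(1,0)$, $(\alpha,\beta)$ with $\beta\sim d^2/p$. Its dual consists of the
vectors $(j,(i-j\alpha)/\beta)$ with $i,j\in\Z$. If a nonzero dual vector is
bounded, we may take $j>0$. Then $(j\alpha-i,j\beta)$ gives a ray with $M_0$
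bounded. Otherwise the covering radius of the lattice tends to $0$, and
there is a ray with $c=1/4$. Inversion replaces $X$ by $Y-X$. So we may
assume that $c\leq1/2$, and that $M_0$ is bounded if $c=1/2$.

\emph{The case $X_0<0$.} After passing to a bounded multiple of the ray, we
may represent $V_0$ modulo $d$ by a number of size at most $1/4$. Line $1$
is the only line present when
\[
 \max\{-c,(1-c)/2\}<1/\tau<1-c .
\]
By $(*)$ it is covered there with at most one exception, namely a value of
$m$ with $p\mid X$. Since $\tau\leq2$ and $d\geq5$, a single
$n\equiv-\ell_k$ gives $mV_0+n\in[0,\tau]+o(1)$ throughout. Hence
$\lambda=\lim V_0/\tau_0$ is finite, and $0\leq\lambda+n/\tau\leq1$ on this
range. The range of $1/\tau$ has length at least $1/2$, with equality only
for $c=0$. So $c=0$, and $(n,\lambda)$ is $(2,-1)$ or $(-2,2)$. For $\tau$
slightly above $2$, exactly the lines $1$ and $2$ are present. Line $1$ is
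uncovered and line $2$ is covered, contrary to $(*)$.

\emph{The case $X_0\geq0$.} By Lemma~\ref{lem:cover}(2), we have
$V_0\in(0,\tau_0)$ modulo $d$. Let $\lambda=\lim V_0/\tau_0\in[0,1]$. If
$c<1/2$, take $\tau<2$ slightly above $1/(1-c)$. Only the lines $0$ and $1$
are present, and $\lambda\tau+n\notin[0,\tau]$ for all $n\equiv-\ell_k$.
This contradicts $(*)$.

So $c=1/2$, and the lines $\pm1$ appear at $\tau=2$. If
$2\lambda+n\in[0,2]$ for some $n\equiv-\ell_k$, then $(n,\lambda)$ is
$(2,0)$ or $(-2,1)$. Slightly above $\tau=2$, line $1$ is then covered and
line $-1$ is not, contrary to $(*)$. The same argument applies with the two
lines exchanged. So both are uncovered near $\tau=2$. By $(*)$ they appear
at values of $m$ that differ by $O(1)$. Therefore $X_0/Y_0=1/2+O(1/p)$.

\emph{The two-term identity.} Let $\tau$ be slightly above $2$, and put
$X_\pm=mX_0\pm\ell$. With the digits $u_\pm,v_\pm$ of
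Lemma~\ref{lem:cover}, put $u'_\pm=p-M-1-u_\pm$ and $v'_\pm=M-1-v_\pm$. For
all but two values of $m$,
\begin{equation}\label{eq:tie}
 s^2\,\Psi\,U\equiv\pm1\pmod p,\qquad
 \Psi=\frac{X_+}{X_-}\cdot\frac{v_+!\,v_+'!}{v_-!\,v_-'!},\qquad
 U=\frac{u_+!\,u_+'!}{u_-!\,u_-'!}.
\end{equation}
Pass to a bounded multiple of the ray, so that $M_0$ is even and, if
$\lambda$ is rational, $\lambda M_0\in\Z$. The digits $v_\pm$ and $u_\pm$
are integer parts of linear functions of $m$ with slopes $M_0/2+o(1)$ and
$-\lambda M_0+o(1)$. So there is a run $m=m_1+j$, $j=0,1,\dots$, of length
tending to infinity, on which \eqref{eq:tie} holds and $v_\pm$ increase by
exactly $M_0/2$ at each step. If $\lambda$ is rational, we may also require
that $u_\pm$ decrease by exactly $\lambda M_0$. We read the resulting
equations in $\C$.

Since $v_++v_-=M+O(1)$, the integer $v_+-v'_-=v_--v'_+$ is bounded. Hence
$\Psi$ is a rational function of $j$ with $\Psi(\infty)=\pm1$. Since
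$2\ell_k\not\equiv0\pmod d$, the distance from $u_+-u_-$ to $p\Z$ is of
order $p$. Thus $u_+-u_-\notin\Z$ in $\C$. Suppose that $u_\pm$ decreases by
$b_\pm\in[0,M_0]$ from $j$ to $j+1$. In terms of falling factorials,
\begin{equation}\label{eq:step}
 \frac{(u_+)_{b_+}\,(u_+')_{M_0-b_+}}{(u_-)_{b_-}\,(u_-')_{M_0-b_-}}
 =\pm\frac{\Psi(j+1)}{\Psi(j)} .
\end{equation}

Suppose that $\lambda$ is irrational, and put $w_j=u_+(j)-u_+(0)$. The
numbers $w_j+\lambda M_0j$ are bounded and dense modulo $1$. On an
algebraic curve they would have only finitely many limit points, so the
points $(j,w_j)$ are Zariski dense in the plane. There are finitely many
possibilities for $b_\pm$, for $u_+-u_-$ and for the sign. For one of them,
\eqref{eq:step} is an identity in independent variables $j$ and $u_+$. As
$u_+-u_-\notin\Z$, no factor on the left cancels. Hence $b_+=M_0-b_+=0$,
which is absurd.

So $b=\lambda M_0$ and $b'=M_0-b$ are integers, and the square of
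\eqref{eq:step} is an identity in $j$. Modulo $\Z$, the zeros and poles of
its right side coincide. The roots of $(u_\pm)_b$ fill a coset $C_\pm$ of
$\frac1b\Z/\Z$, which is empty if $b=0$. Likewise the roots of
$(u'_\pm)_{b'}$ fill a coset $C'_\pm$. We have
$C_+\cap C_-=C'_+\cap C'_-=\emptyset$, so $C_+=C'_-$. Thus $b=b'$ and
$u_+-u'_-\in\Z$ in $\C$. Both digits lie in $[0,p-M)$ and $M$ has order $p$,
so the integer $u_+-u'_-$ is bounded. Then $U$ is also a rational function
of $j$, with $U(\infty)=1$. Now \eqref{eq:tie} gives $s^4=1$, a
contradiction.
\end{proof}

\section{The cubic case}\label{sec:cubic}

In this section $d=e=3$. Then $q\equiv1\pmod3$ and
$\ell=1+(q-1)(q+2)/3$, so $\ell$ is prime to $D$. We identify the cyclic
group $\Gamma=\F_Q^\times/\F_q^\times$, of order $3\ell$, with the
projective plane over $\F_q$.

\subsection{Coefficients of norm one}

\begin{proposition}\label{prop:normone}
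Let $s^2+s+1=0$ and $\gcd(r,q-1)=1$. Then $f$ permutes $\F_{q^3}$ if and
only if $r+3q\equiv\sigma(r-3)\pmod\ell$ for some power
$\sigma\equiv1\pmod3$ of $p$.
\end{proposition}
\begin{proof}
Write $-a=w^{1-q}$. Since $s\neq1$, the element $w$ is not a cube. Let
$\phi$ be a nontrivial character of $\F_Q^\times$ of order dividing $\ell$.
With $z=wx^3$, the value $\phi^3(f(x))$ is a constant times
$\phi^{r-3}(z)\phi^3(z^q-z)$. By Lemma~\ref{lem:basic}, $f$ is a permutation
exactly when the sum of this over $x\neq0$ vanishes for every $\phi$.

Let $\mathcal L\subset\Gamma$ be the line of trace zero, and put
$S(C)=\sum_{z\in\mathcal L}C(z)$ for a character $C$ of $\Gamma$. If
$C\neq1$, then $qS(C)$ is a Gauss sum, so $|S(C)|=\sqrt q$. Also
$S(C^p)=S(C)$. The fiber of $z\mapsto z^q-z$ over $y\in\mathcal L$ is the
line $y^{-q}\mathcal L$ with the point $1$ removed. Hence
\[
 \sum_{z\in\Gamma\setminus\{1\}}C(z)B(z^q-z)=S(C)S(BC^{-q})-S(B).
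\]
Let $\chi$ be a cubic character. Since $q(r-3)-3\equiv q(r+3q)\pmod\ell$,
the criterion becomes
\begin{equation}\label{eq:three}
 \sum_{i=0}^2\chi(w)^{-i}\,S(\phi^{r-3}\chi^i)\,
 \overline{S(\phi^{r+3q}\chi^i)}=0\qquad\text{for all }\phi .
\end{equation}
The two exponents differ by $3(q+1)$, which is prime to $\ell$. So the
stated congruence makes both prime to $\ell$. Then each product of two sums
$S$ equals $q$, and \eqref{eq:three} holds.

Conversely, assume \eqref{eq:three}. If $\phi^{r-3}$ or $\phi^{r+3q}$ were
trivial, the term $i=0$ would have size $(q+1)\sqrt q>2q$. So both exponents
are prime to $\ell$. Choose $\lambda\equiv1\pmod3$ with
$\lambda(r-3)\equiv r+3q\pmod\ell$. Fix a valuation $v$ above $p$, and put
$\delta(C)=v(S(C))-v(S(C^\lambda))$.

Three complex numbers of equal size with sum zero differ by roots of unity.
Hence $\delta(C)=\delta(C\chi)=\delta(C\chi^2)$ for nontrivial $C$ of order
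dividing $\ell$. By the Davenport--Hasse product formula,
$S(C)S(C\chi)S(C\chi^2)$ is a root of unity times $qS(C^3)$. Thus
$\delta(C^3)=3\delta(C)$. Cubing permutes these characters, so $\delta=0$
identically.

It follows that $\mathcal L$ and $\{z^\lambda:z\in\mathcal L\}$ generate the
same ideal of the semisimple ring $\F_p[\Gamma]$. This ideal is the code
spanned by the lines, and its words of weight $q+1$ are multiples of lines
\cite[Theorem~6.3.1]{AK92}. So $\lambda$ is a multiplier of the Singer
difference set $\mathcal L$. Every such multiplier is congruent to a power
of $p$ modulo $3\ell$ \cite{GMW62}.
\end{proof}

\subsection{The second family}

\begin{proposition}\label{prop:exist}
Let $p\geq5$, $s^2-2s+4=0$, $\gcd(r,q-1)=1$ and $r\equiv1-q\pmod\ell$. Then
$f$ permutes $\F_{q^3}$.
\end{proposition}
\begin{proof}
Since $\ell\equiv1\pmod{q-1}$, we may take $a=2\omega$. The map
$H(z)=z^2+2\omega z^{q+q^2}$ satisfies
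\[
 H(z)+H(z)^q+\omega^2H(z)^{q^2}=\bigl(z+z^q+\omega z^{q^2}\bigr)^2 .
\]
The linear map in parentheses has determinant
$(2+\omega)^2(1+2\omega^2)\neq0$. Squaring permutes $\Gamma$, whose order is
odd. So $H$ permutes $\Gamma$. As $H(\zeta z)=\zeta^2H(z)$ for
$\zeta\in\mu_D$, it also permutes $\F_Q^\times/\mu_D$. Finally
$f(x)=x^{r+q-1}H(x^{q-1})$, where $x^{r+q-1}\in\mu_D$ and $q-1$ is prime to
$\ell$. Apply Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Determining the exponent}
Let $g=1$ and $\nu=-8$. Put
\[
 A_m(y):=8^mA(m,y)=\sum_j\binom mj\binom yj9^j,\qquad
 R(w):=\frac{w(w^3+8)}{w^3-1},
\]
and $I_m(\phi):=\operatorname{Res}_{w=1}R^m\phi\,dw/(w^3-1)$. The function
$R^3$ is Klein's tetrahedral covering. Writing
$\binom{y+k}m=\operatorname{Res}_{z=1}z^{y+k}(z-1)^{-m-1}dz$ and
substituting $z=w^3$ gives
\begin{equation}\label{eq:res}
 A_m\bigl((m+b)/3\bigr)=3I_m(w^{b+2})\qquad(b\in\C).
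\end{equation}
We also record that
\begin{equation}\label{eq:values}
 A_1(b/3)=3b+1,\quad A_2(b/3)=\frac{9b^2-15b+2}2,\quad
 A_3(1/3)=A_3(2/3)=A_3(1)=28.
\end{equation}

\begin{lemma}\label{lem:tetra}
Let $m_0\in\{0,1,2\}$ and $\phi,\psi\in\C[w^{\pm1}]$, with $\phi\neq0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $b\in\C$ and $I_m(w^b\phi)=0$ for all large $m\equiv m_0\pmod3$,
 then $b\in\Z$ and $I_{m_0}(w^b\phi)=0$.
\item If $\phi$ is a polynomial of degree at most $2$ and
 $mI_m(\phi)=I_m(\psi)$ for all large $m\equiv m_0\pmod3$, then
 $I_{m_0}(\phi)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=(t+2)/(t-1)$. A direct computation gives $R(w)=R(t)$, and $w=1$
becomes $t=\infty$. Also $R(\zeta t)=\zeta R(t)$ for $\zeta\in\mu_3$. Let
$\Theta_\phi(t)$ be the form $\phi\,dw/(w^3-1)$. Near $t=\infty$,
\[
 \Theta^*_\phi:=\frac13\sum_{\zeta\in\mu_3}\zeta^{m_0}\Theta_\phi(\zeta t)
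 =-\sum_{\substack{m\geq0\\ m\equiv m_0\ (\mathrm{mod}\ 3)}}
 I_m(\phi)R^{-m}\frac{dR}R ,
\]
and likewise with $w^b\phi$ in place of $\phi$.

(1) The sum on the right is finite, so it is a rational form. Only the
summand $\zeta=1$ on the left can branch at $t=-2$, so $b\in\Z$. The left
side is regular at $t=0$, while $R(0)=0$. So every coefficient on the right
vanishes.

(2) Write $\Theta_\phi^*=h\,dR/R$. By hypothesis, $dh+\Theta_\psi^*$ is a
finite combination of the forms $R^{-m}dR/R$. So $h$ is regular away from
the zeros and poles of $R$. Hence $\Theta^*_\phi$ vanishes at the six
critical points of $R$, given by $t^3=10\pm6\sqrt3$. But $\Theta_\phi^*$ has
at most four poles, all simple. So it is zero.
\end{proof}

\begin{proposition}\label{prop:exponent}
In a family with $d=e=3$ and $s^2-2s+4=0$, we have $r\equiv1-q\pmod\ell$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:finite} with $E=3$. Thus $K\equiv r(q+1)\pmod\ell$,
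$\vartheta=K/(9\ell)$ and $\eta\sim1/q$. Since $r\equiv-qK\pmod\ell$, it
suffices to show that we can take $K=q+2$.

\emph{Normalization.} By Proposition~\ref{prop:first}, $\theta\in\Q$ and
$\xi=1/3$. If $9\theta\notin\Z$, then \eqref{eq:model} with $M=3$ reads
$\sum_{i=0}^2s^{-i}A_2(y+i/3)=0$ for a rational $y\in(0,1/3)$. The second
difference of these three values is $9$, so \eqref{eq:omega} gives
$A_2(y)=1$. This forces $y\in\{0,5/9\}$, which is false. So
$9\theta\in\Z$. After changing $K$ by a multiple of $\ell$, we have
$\theta=0$ and $\kappa=2/3$. That is, $\vartheta\to0$ and
$K\equiv2\pmod p$.

\emph{Small values of $K$.} We claim that
\begin{equation}\label{eq:small}
 K/q\to n\in\Z\qquad\Longrightarrow\qquad n=1 .
\end{equation}
Write $K=2+pK'$. In Section~\ref{sec:short} take $k=2$ and $M_0=3$. Since
$-rq/p\equiv Kq^2/p\pmod\ell$, the index $X_0=2q^2/p-K'(q+1)$ defines a ray
with $c=(2-n)/3$. Line $i$ has $V\equiv n\tau/3+i+o(1)\pmod3$. If $n\geq2$,
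line $1$ appears first, at $\tau=3/(1+n)$, with $V\equiv(2n+1)/(1+n)$. If
$n\leq0$, line $-1$ appears first, at $\tau=3/(2-n)$, with
$V\equiv(4-n)/(2-n)$. In both cases $\tau<V<3$, contrary to $(*)$. This
proves \eqref{eq:small}.

Let $P$ be the largest power of $p$ with
\begin{equation}\label{eq:induction}
 p\leq P\leq q,\qquad K\equiv2\pmod P,\qquad |\vartheta|P\leq p/8 .
\end{equation}
It exists, because $P=p$ qualifies. Put $\beta=\lim\vartheta P$. We will
show that $P=q$ and that $\beta$ is finite. Then $K=2+nq$ with $n$ bounded,
and \eqref{eq:small} finishes the proof.

Below, $m$ is an integer independent of the index, and $0\leq j\leq m$.
Apart from an explicit rational part, the argument of the integer part in
\eqref{eq:finite} depends on $m$ and $j$ only through
$\pm\vartheta(1+\eta)m+O(\eta m)$. If $\vartheta/\eta$ is unbounded, this
infinitesimal term crosses an integer boundary at most once as $m$ grows.
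So the rounding is the same for all large $m$ in a class modulo $3$, and
for all $j$.

\emph{Step 1: $\beta$ is finite, and $-1/3\leq\beta\leq0$ if $P<q$.} We may
assume that $\beta\neq0$, and that $\beta$ is infinite if $P=q$. Then
$\vartheta/\eta$ is unbounded. Take $M=P-m$ with $m\equiv P\pmod3$. With
$j=[J]_P$ and $0\leq k<M$, we have modulo $p$
\[
 \binom{J+M-1}{M-1}\equiv(-1)^j\binom mj,\qquad
 (-1)^k\binom{M-1}k\equiv\binom{k+m}m .
\]
By \eqref{eq:induction}, $3x=3j-2m+Ph$ for an integer $h$. For large $m$,
\[
 k=j+\frac{Ph-2m+b_h}3,
\]
where the integers $b_h=-3\vartheta P+O(1)$ do not depend on $m$ or $j$. If
$P<q$, then more precisely $0\leq-3\vartheta P-b_h\leq3$ up to $o(1)$.

The values of $h$ that contribute are $1,2,3$ if $\beta=+\infty$, and
$0,1,2$ otherwise. For finite $\beta$, note that $\binom{k+m}m=0$ when
$-m\leq k<0$, and that $h=3$ gives $k\geq M$. Thus \eqref{eq:finite} becomes
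\[
 \sum_h(s^P)^{-h}A_m\bigl((m+b_h)/3\bigr)=0
\]
for all large $m\equiv P\pmod3$. The three integers $b_h$ are distinct
modulo $3$ and have bounded differences. By \eqref{eq:res} and
Lemma~\ref{lem:tetra}(1), they are congruent modulo $p$ to constants. As
$|b_h|<p/2$, they are bounded. So $\beta$ is finite, and we are in the case
$P<q$.

The lemma also gives the identity for $m=[P]_3\in\{1,2\}$. The $b_h$ are
three consecutive integers, and \eqref{eq:omega} and \eqref{eq:values}
force them to be $-2,-1,0$. Hence $0\leq-3\beta\leq1$.

From now on suppose that $P<q$. Steps 2 and 3 will contradict the
maximality of $P$.

\emph{Step 2: $K\equiv2\pmod{pP}$.} Write $K=2+\delta P$ and suppose that
$p\nmid\delta$. Take $M=P+m+1$ with $m\equiv-P-1\pmod3$, so that
$m_0=[m]_3\in\{0,1\}$. A nonzero term has $k=j+Pk'$ with $k'\in\{0,1\}$.
Write $x=k+i/3$.

For each $k'$, the set of $i$ that occur is independent of $j$ and of large
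$m$. This was noted above when $\vartheta/\eta$ is unbounded. Otherwise
$\beta=0$, and the rounding is decided by the sign of
$k'-\lim\vartheta/\eta$. This is nonzero by \eqref{eq:small}, because
$\vartheta/\eta\sim K/(3q)$. Both sets of $i$ lie in $[3\beta,3\beta+3]$ and
contain the integers interior to this interval. So they contain $1$ and a
common $i'\in\{0,2\}$, and all their other elements lie in the third class
modulo $3$.

We have $J+M-1\equiv k+y\pmod{pP}$, where $y=(M+i)/3-1-\delta P(m+1)/3$.
The lowest digit of $y$ is congruent to $(m+i-2)/3$. For large $m$, its
digit $y'$ at $P$ is congruent to $-\delta m/3$ plus a quantity independent
of $m$. By Lemma~\ref{lem:lucas}, the terms with given $i$ and $k'$ sum to
$s^{-i}A(m,(m+i-2)/3)$ times $y'$ or $(y'+1)/8$, according as $k'=0$ or $1$.
By \eqref{eq:res} we obtain
\[
 \delta m\sum_ic_is^{-i}I_m(w^i)=\sum_ic_i'I_m(w^i),
\]
with constants $c_i\in\Q$ and $c'_i\in\C$, where $c_1=c_{i'}=9/8$.

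The numbers $I_m(w^i)$ are rational. Apply a $\Q$-linear map $\C\to\Q$ that
kills $\delta s^{-i}$ for $i$ in the third class but does not kill
$\delta s^{-1}$. This gives $mI_m(\phi)=I_m(\psi)$ for some $\psi$, with
$\phi=(-w/2)-(-w/2)^{i'}$. But $3I_0(w^i)=1$ and $3I_1(w^i)=3i-2$, so
$I_{m_0}(\phi)\neq0$. This contradicts Lemma~\ref{lem:tetra}(2).

\emph{Step 3: $\beta\geq-1/9$.} Suppose that $-3\leq9\beta<-1$. Take
$M=3P+3$ and write $x=k+i/3$ again. The interval $(9\beta,9\beta+3)$
contains two consecutive integers from $\{-2,-1,0\}$. By Step 2,
Lemma~\ref{lem:lucas} and \eqref{eq:values}, each of these two values of $i$
contributes $8^{-5}\cdot28\,s^{-i}A_2(i/3)$. The remaining terms have $i$ in
the third class modulo $3$ and are rational multiples of $s^{-i}$. By
\eqref{eq:omega}, the two values $A_2(i/3)$ have ratio $-2$. But they lie in
$\{34,13,1\}$, a contradiction.

Thus $|\vartheta|P\leq1/8$, and $pP$ satisfies \eqref{eq:induction}. This
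contradiction shows that $P=q$.
\end{proof}

\section{The complete classification}\label{sec:end}

\begin{proof}[Proof of Theorems~\ref{thm:higher}, \ref{thm:cubic} and~\ref{thm:all}]
For $d=1$ the criterion is \cite[Theorem~1.1]{Fan26}. If $d=2$, then $q$ is
odd and $e$ is even, and \cite[Theorems~1.1 and~1.2]{TF26} apply. Let
$d\geq3$. For $e=2$ and $a^{q+1}=1$, Zieve \cite[Corollary~5.3]{Zie13}
proved that $f$ is a permutation if and only if $\gcd(r,q-1)=1$,
$\gcd(r-d,q+1)=1$ and $s\neq1$. Together with
Propositions~\ref{prop:normone} and~\ref{prop:exist} and inversion, this
proves sufficiency.

Suppose that necessity fails for some fixed $d\geq3$ and $e$ in arbitrarily
large characteristic. The counterexamples form a family.

\emph{The case $\nu\neq1$.} Apply Lemma~\ref{lem:limit} with $E=e$, and then
Proposition~\ref{prop:first}. We get $d=3$ and, after inversion,
$(s-1)^2=-3$. By Lemma~\ref{lem:basic}, $(-3)^{3(q-1)/2}=1$, so
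$q\equiv1\pmod3$. Since $3\mid\ell_e$, it follows that $3\mid e$.
Lemma~\ref{lem:limit} with $E=3$ and Proposition~\ref{prop:higher} give
$e=3$. By Proposition~\ref{prop:exponent}, the binomials satisfy (ii) of
Theorem~\ref{thm:cubic}, or (iii) before inversion. So they are not
counterexamples.

\emph{The case $\nu=1$.} By Zieve's criterion, $e\geq3$.
Lemma~\ref{lem:limit} and Proposition~\ref{prop:higher} give
$\gcd(d,\ell_E)=1$ for every proper divisor $E$ of $e$. Since
$\gcd(\ell_k,\ell_e)=\ell_{\gcd(k,e)}$, it follows that $d$ is prime to
$\ell_k$ for $1\leq k<e$. In particular $d$ is prime to $q+1$, and so $d$ is
odd. As $s^d=1\neq s$, we have $s^4\neq1$.

Proposition~\ref{prop:short} now gives $\ell_k\equiv\pm1\pmod d$ for
$2\leq k<e$. Since $d$ is prime to $q$, the case $k=2$ gives $q\equiv-2$,
and hence $\ell_3\equiv3\pmod d$. If $e\geq4$, then $3\equiv\pm1\pmod d$,
which is impossible for odd $d\geq3$. So $e=3$, and $d\mid\ell_3$ gives
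$d=3$. By Proposition~\ref{prop:normone}, the binomials satisfy (i) of
Theorem~\ref{thm:cubic}. This is the final contradiction.
\end{proof}

\end{document}
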